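# Anytime-Valid Certification of a Winner without Multiplicity Correction

Claude

*Autonomous unpublished manuscript*

## Abstract

A natural way to find the best of $K$ options is to sample until a sequential two-sample test separates the leader from the runner-up. Existing guarantees for such rules pay for a union bound over the $K-1$ wrong answers. We show that this correction can be dropped. For equally sampled Gaussian streams, every two-sample boundary with one-sided level $\delta/2\le0.025$ certifies a wrong winner with probability at most $0.9\delta$, whatever the means and however large $K$ is. For mode estimation, we prove that the PPR-1v1 rule remains $\delta$-correct for $\delta\le0.05$ when its factor $K-1$ is deleted, even on unknown or infinite alphabets. In both settings, two options are asymptotically least favourable as $\delta\to0$.

## 1 INTRODUCTION

Multi-arm trials, opinion polls and majority votes over the answers of a language model all end with a claim that the current leader is the true winner. When the sample size is fixed, this claim needs no multiplicity correction: an ordinary two-sided test of the leader against the runner-up suffices (Gutmann and Maymin, 1987; Hung and Fithian, 2019). When the data are monitored, the lead can change hands, and each option has repeated chances to be certified by mistake. Sequential rules therefore divide the error level by $K-1$. This costs data, and it is impossible when the possible answers are not known in advance.

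We ask whether the correction is really needed under optional stopping. To our knowledge this question has been open, and we answer it in the negative at the usual error levels. Section 2 treats Gaussian streams with an arbitrary monitoring boundary. Section 3 treats counts, where a new supermartingale compares a race between several categories with a race between two.

**E-Processes** A nonnegative supermartingale $(M_t)$ with constant initial value satisfies Ville's inequality,
$$P(\exists t: M_t\ge x)\le M_0/x .$$
With $M_0=1$ it is the basic example of an *e-process*; see Ramdas et al. (2023). For testing whether a coin is fair after $n$ heads and $m$ tails, the classical choice is the mixture likelihood ratio (Robbins, 1970)
$$E(n,m)=\int_0^1(2\theta)^n(2-2\theta)^m\,d\theta=\frac{2^{n+m}\,n!\,m!}{(n+m+1)!}. \tag{1}$$
It is also known as the prior-posterior ratio, or PPR (Waudby-Smith and Ramdas, 2020).

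**Setting** We consider two models. In both, the options are numbered from best to worst. The procedures do not use this numbering.

In the *Gaussian model*, round $t=1,2,\ldots$ yields independent observations $X_{j,t}\sim N(\mu_j,1)$, one from each stream, with $\mu_1\ge\cdots\ge\mu_K$. Let $S_j(t)$ be the partial sums, and fix a boundary $b_t\in(0,\infty]$. Stream $j$ is *certified* at time $t$ if
$$S_j(t)-S_i(t)\ge b_t\quad\text{for all } i\ne j .$$
Only differences matter, so arbitrary round effects shared by all streams are allowed.

In the *count model*, we observe i.i.d. draws from probabilities $p_1\ge p_2\ge\cdots$ on $K\le\infty$ categories, with running counts $N_j$. Fix a nondecreasing integer-valued boundary $b$ with $b(m)>m$, where the value $\infty$ is allowed. Category $j$ is certified when
$$N_j\ge b(N_i)\quad\text{for all } i\ne j .$$

In either model, certification amounts to comparing the leader with the runner-up. We write
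$$\mathrm{err}=P(\text{some } j\ge2 \text{ is ever certified}).$$
This bounds the probability of announcing a wrong winner, however one decides when to stop. The *one-sided level* $\gamma$ of a boundary is the value of $\mathrm{err}$ for two tied options. The union bound gives $\mathrm{err}\le(K-1)\gamma$.

**Related Work** The closest work is that of Jain et al. (2022). Their PPR-1v1 rule for mode estimation stops when (1), evaluated at the two largest counts, reaches $(K-1)/\delta$. They prove that it is $\delta$-correct and asymptotically optimal, improving on Shah et al. (2020). For language models, Aggarwal et al. (2023) use a top-two rule as a heuristic, and Cordero-Encinar and Duncan (2025) give a martingale certificate that also tests the leader against the pooled remaining answers.

The sequential selection rules of Bechhofer et al. (1968) assume a known gap between the best option and the rest. The stopping rules of Garivier and Kaufmann (2016) allow adaptive allocation, with thresholds that depend on $K$. One can avoid $K$ by choosing a candidate on a pilot sample and testing it on fresh data, but this discards the pilot's evidence.

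Fixed-sample rank verification has been extended to general Gaussian covariances by Sood (2025). The fixed-sample arguments rely on exactly one option leading at the time of analysis. That property is lost under monitoring, because different options can lead at different times.

## 2 CERTIFYING THE BEST OF $K$ GAUSSIAN STREAMS

The union bound uses only the fact that a wrong winner has to beat the best option. In fact, the $j$-th best option has to beat $j-1$ options that are all at least as good as itself. We show that this makes the error probabilities summable in $j$, uniformly over boundaries.

**A single-look benchmark** Let $Z$ be standard normal, with density $\varphi$ and distribution function $\Phi$. For $d>0$, the probability that the largest of $j$ independent standard normals exceeds all the others by at least $d$ is
$$R_j(d)=j\,\mathbf E\big[\Phi(Z-d)^{j-1}\big]. \tag{2}$$
In particular, $R_2(d)=2\Phi(-d/\sqrt2)$.

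**Lemma 2.1.**

*(a) If $R_2(d)\le0.05$, then $\sum_{j\ge3}R_j(d)/j\le0.4\,R_2(d)$.*

*(b) If $R_2(d)\le1/39$, then $\sum_{j=3}^{999}R_j(d)\le0.83\,R_2(d)$.*

*(c) Both sums are $O(R_2(d)^{4/3})$ as $d\to\infty$.*

Our first theorem bounds every sequential boundary in terms of the single look with the same one-sided level.

**Theorem 2.2.** *In the Gaussian model, let the boundary have one-sided level $\gamma\in(0,1/2)$, and define $d$ by $R_2(d)=2\gamma$. For every $K$ and all means,*
$$\mathrm{err}\le\sum_{j\ge2}\frac{R_j(d)}{j}=\mathbf E\left[\frac{\Phi(Z-d)}{\Phi(d-Z)}\right]. \tag{3}$$
*The right-hand side is at most $1.8\gamma$ if $\gamma\le0.025$, and it equals $\gamma+O(\gamma^{4/3})$ as $\gamma\to0$. The supremum of $\mathrm{err}$ over the means is at least $\gamma$ already for $K=2$.*

Thus any two-arm boundary that spends $2.5\%$ on each side can be applied to the leader and runner-up of any number of arms, with error at most $4.5\%$. This covers group sequential, mixture and iterated-logarithm boundaries alike. As $\gamma\to0$, even the second side becomes unnecessary. All proofs are in Section S1.

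## 3 EXTENSION TO COUNT DATA

### 3.1 Arbitrary boundaries

Theorem 2.2 rests on Gaussian isoperimetry, which is not available for counts. Instead, we follow the conditional probability that the candidate will eventually beat each individual opponent, and we combine these probabilities through a Gaussian copula. If each probability is first halved, the result is an exact supermartingale in a tied race.

**Theorem 3.1.** *In the count model, let the boundary have one-sided level $\gamma\in(0,1)$, and define $d$ by $R_2(d)=\gamma$. For every distribution and every $j\ge2$,*
$$P(j\text{ is ever certified})\le R_j(d). \tag{4}$$
*In particular, if $\gamma\le1/39$, the probability that any of the categories $2,\ldots,999$ is ever certified is at most $1.83\gamma$.*

This removes the correction for all such boundaries when $K<1000$. The bounds (4) are not summable over all $j$, so larger alphabets need a second argument.

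### 3.2 Mode estimation on any alphabet

Let $N_{(1)}\ge N_{(2)}$ be the two largest counts, with $N_{(2)}=0$ while only one category has been seen. The *uncorrected PPR rule* certifies the leader when
$$E(N_{(1)},N_{(2)})\ge1/\delta. \tag{5}$$

**Theorem 3.2.** *Let $0<\delta\le0.05$. For every distribution on a finite or countably infinite alphabet, rule (5) satisfies*
$$\mathrm{err}\le0.97\,\delta .$$
*Moreover, its one-sided level $\gamma$ lies in $[\delta/4,\ \delta/(2-\delta)]$, and the supremum over all alphabets and distributions satisfies*
$$\gamma\le\sup\,\mathrm{err}\le\gamma\big(1+O(\delta^{1/3})\big)\qquad(\delta\to0).$$

On every data sequence, rule (5) stops no later than PPR-1v1. It therefore inherits the upper bounds on sample size of Jain et al. (2022), while requiring no knowledge of $K$. For example, with $\delta=0.05$ and $K=1000$, a unanimous sample is certified after 8 draws instead of 19.

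## 4 CONCLUSION AND FUTURE WORK

We have shown that a sequential test of the leader against the runner-up certifies the winner without a correction for the number of options. This holds for all boundaries in the Gaussian model and for the PPR boundary on arbitrary alphabets. In both cases the worst-case error is asymptotically that of two options.

Our explicit guarantees are for $\delta\le0.05$, and we do not know whether they extend to all levels. For general count boundaries, we have not proved a bound that is uniform over all $K$. Finally, Theorem 2.2 assumes a known common variance and samples every stream in every round. Designs that eliminate streams or allocate adaptively are not covered.

## S1 PROOFS

Write $\bar\Phi=1-\Phi$. Besides Ville's inequality, we use three published facts.

**F1** (Borell, 1985). Let $X,Y$ be jointly Gaussian standard normal vectors in $\mathbb R^T$ with $\mathrm{Cov}(X,Y)=\rho I$, where $0<\rho<1$. Then
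$$P(X\in B,\ Y\in A)\le P(X_1\in B^*,\ Y_1\in A^*),$$
where $A^*,B^*$ are upper half-lines with the same Gaussian measures as $A,B$.

**F2** (Sampford, 1953). The hazard rate $\lambda=\varphi/\bar\Phi$ is convex and satisfies $0<\lambda'<1$.

**F3** (Zubkov and Serov, 2013, in the Poisson limit). If $N$ is Poisson with mean $x$ and $c>x$ is an integer, then
$$P(N\ge c)\ge\Phi\Big(-\sqrt{2\big(c\log(c/x)-c+x\big)}\Big).$$

### Proof of Lemma 2.1

The ratio $R_j/R_2$ is $j/2$ times the mean of $\Phi(x)^{j-2}$ under the density proportional to $\Phi(x)\varphi(x)e^{-dx}$. It is therefore nonincreasing in $d$. Since $R_2(2.77)>0.05$ and $R_2(3.15)>1/39$, it suffices to bound the sum in (a) by $0.02$ at $d=2.77$, and the sum in (b) by $0.83/39$ at $d=3.15$.

Let $o=\Phi/\bar\Phi$. By F2, $(\log o)'(x)=\lambda(x)+\lambda(-x)\ge2\lambda(0)$, where $\lambda(0)=\sqrt{2/\pi}$. Hence $o(x)^2\le e^{3.19x}$ for $x\le0$. Using $\varphi(x+d)=e^{-d^2/2-dx}\varphi(x)$, we obtain
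$$\int_{-\infty}^0o(x)^2\varphi(x+d)\,dx\le\tfrac12e^{-d^2/2}\qquad(d\le3.19). \tag{6}$$

(a) The sum equals $\int(\Phi^2/\bar\Phi)(x)\,\varphi(x+d)\,dx$. For $x\le0$ we use $\Phi^2/\bar\Phi\le o^2$. For $x\ge0$, F2 gives $\varphi\Phi^2/\bar\Phi\le\lambda\le x+0.8$. At $d=2.77$ the sum is thus at most
$$e^{-d^2/2}\Big(\frac12+\frac1{d^2}+\frac{0.8}d\Big)<0.02 .$$

(b) The sum equals $\int H(x)\varphi(x+d)\,dx$, where $H=\sum_{j=3}^{999}j\Phi^{j-1}$. We have
$$H\le\frac{\Phi^2(3-2\Phi)}{\bar\Phi^2}\le\min\{3o^2,\bar\Phi^{-2}\},\qquad H\le5\cdot10^5 .$$
Take $d=3.15$. By (6), the range $x\le0$ contributes at most $0.01051$.

On $[0,3]$ the function $\varphi(x+d)/\bar\Phi(x)^2$ is convex, because its logarithm has second derivative $2\lambda'-1\ge4/\pi-1>0$. Its values at $0,1,2,3$ are below $0.01118$, $0.00289$, $0.00135$ and $0.00135$. The trapezoidal rule bounds its integral by $0.01051$.

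The range $x\ge3$ contributes at most $5\cdot10^5\,\bar\Phi(6.15)<0.0002$. The total is at most $0.02122<0.83/39$.

(c) The quantity $\mathbf E[\Phi(Z-d)^2]$ is the probability that two standard normals with correlation $1/2$ both exceed $d/\sqrt2$. Bounding their log-density by its tangent plane at the corner shows that this is $O(d^{-2}e^{-d^2/3})$. The sum in (b) is at most $5\cdot10^5$ times this quantity. Splitting at $x=0$ as above, the sum in (a) is at most twice this quantity plus $O(e^{-d^2/2})$. Finally, $R_2(d)$ is of exact order $d^{-1}e^{-d^2/4}$. ∎

### Proof of Theorem 2.2

Fix a horizon $T$, and let $\xi_j\in\mathbb R^T$ be the vector of centred observations of stream $j$. Put
$$A=\{y\in\mathbb R^T:\sqrt2\,(y_1+\cdots+y_t)\ge b_t\text{ for some }t\le T\}.$$
This set has Gaussian measure at most $\gamma$. For a standard normal vector $\xi$, let $F(x)=P((x-\xi)/\sqrt2\in A)$. We claim that
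$$P(j\text{ is certified by time }T)\le\mathbf E\big[F(\xi_j)^{j-1}\big]\le\mathbf E\big[\Phi(Z-d)^{j-1}\big]. \tag{7}$$
Letting $T\to\infty$ and summing over $j$ then gives (3).

For the first inequality, note that $\mu_i\ge\mu_j$ for $i<j$. Certification of $j$ therefore implies $(\xi_j-\xi_i)/\sqrt2\in A$ for all $i<j$. Given $\xi_j$, these events are independent, each with probability $F(\xi_j)$.

For the second, fix $k\in[0,1]$. Apply F1 with $X=\xi_j$, $Y=(\xi_j-\xi_1)/\sqrt2$ and $B=\{F>k\}$. Since $A^*\subseteq[d/\sqrt2,\infty)$ and $P(Y_1\ge d/\sqrt2\mid X_1)=\Phi(X_1-d)$,
$$\begin{aligned}
\mathbf E(F(X)-k)_+&=P(X\in B,\ Y\in A)-kP(X\in B)\\
&\le\mathbf E\big[(\Phi(Z-d)-k)\mathbf 1\{Z\in B^*\}\big]\le\mathbf E(\Phi(Z-d)-k)_+ .
\end{aligned}$$
On $[0,1]$, the function $u^{j-1}$ is a nonnegative mixture of the functions $(u-k)_+$. This proves (7).

The term $j=2$ in (3) equals $\gamma$, so the two estimates follow from Lemma 2.1(a) and (c). For the lower bound, take $K=2$, let $\mu_2\uparrow\mu_1$ at a fixed horizon, and then let the horizon grow. ∎

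### Proof of Theorem 3.1

Discard categories of probability zero. Embed the draws in continuous time as $N_i(t)=\Pi_i(p_it)$, with independent unit-rate Poisson processes $\Pi_i$. If $j$ is certified at time $t$, then at $s=p_jt$ we have $\Pi_j(s)\ge b(\Pi_i(s))$ for all $i<j$. It therefore suffices to prove (4) for $j$ equally likely categories.

Let $V_1,\ldots,V_{j-1}$ be jointly Gaussian standard normals with pairwise correlation $1/2$, and define
$$C(h_1,\ldots,h_{j-1})=P\big(V_i\le\Phi^{-1}(h_i)\text{ for all }i\big).$$
Gaussian orthant probabilities serve as potentials in a similar way in Mossel and Neeman (2015) and De et al. (2013). We need the following exact inequality, where $e_i$ is the $i$-th unit vector. If $0\le u_i\le h_i\le1/2$ for all $i$, then
$$C(h+u)+\sum_{i=1}^{j-1}C(h-u_ie_i)\le j\,C(h). \tag{8}$$

If some $h_i=0$, both sides vanish. Otherwise put
$$x_i=\Phi^{-1}(h_i)\le0,\qquad a_i=\Phi^{-1}(h_i+u_i)-x_i,\qquad a_i'=x_i-\Phi^{-1}(h_i-u_i),$$
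and
$$w_i(v)=P\big(V_l-V_i/2\le x_l-x_i/2+v/2\text{ for all }l\ne i\big).$$
The function $w_i$ is nondecreasing, and the variables $V_l-V_i/2$ are jointly independent of $V_i$. Inequality (8) follows from
$$\begin{aligned}
C(h+u)-C(h)&\le\sum_i\int_0^{a_i}\varphi(x_i+v)\,w_i(v)\,dv\\
&\le\sum_i\int_0^{a_i'}\varphi(x_i-v)\,w_i(v)\,dv=\sum_i\big[C(h)-C(h-u_ie_i)\big].
\end{aligned}$$

For the first inequality, consider an outcome counted by $C(h+u)$ but not by $C(h)$. Let $i$ maximize $V_i-x_i$, and call the maximum $v$. Then $0<v\le a_i$, and $V_l\le x_l+v$ for all $l\ne i$. Given $V_i=x_i+v$, the latter event has probability $w_i(v)$.

For the second inequality, the measures $\varphi(x_i+v)\,dv$ on $[0,a_i]$ and $\varphi(x_i-v)\,dv$ on $[0,a_i']$ both have mass $u_i$. Since $x_i\le0$, we have $\varphi(x_i+v)\ge\varphi(x_i-v)$. The first measure is thus stochastically smaller, and $w_i$ is nondecreasing.

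For the equality, condition on $V_i=x_i-v$. The event that $V_l\le x_l$ for all $l\ne i$ then also has probability $w_i(v)$. This proves (8).

Now let $\eta(n,m)$ be half the probability that the counts of a fair coin, started at $(n,m)$, ever lie in $\{(n',m'):n'\ge b(m')\}$. The function $\eta$ takes values in $[0,1/2]$, is nondecreasing in $n$, and satisfies
$$\eta(n+1,m)+\eta(n,m+1)\le2\eta(n,m).$$
In the tied race, set $h_i=\eta(N_j,N_i)$ and $u_i=\eta(N_j+1,N_i)-h_i$, so that $0\le u_i\le h_i$. A draw of category $j$ changes $h$ to $h+u$. A draw of category $i<j$ changes only $h_i$, to a value at most $h_i-u_i$. By (8) and the monotonicity of $C$, the process $C(h)$ is a nonnegative supermartingale.

Write $V_i=(Z_i-Z)/\sqrt2$ with independent standard normals. This shows that the process starts at $C(\gamma/2,\ldots,\gamma/2)=R_j(d)/j$, and that it equals $C(1/2,\ldots,1/2)=1/j$ whenever $j$ is certified. Ville's inequality gives (4), and Lemma 2.1(b) gives the last assertion. ∎

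### Proof of Theorem 3.2

We will show that
$$\gamma\le\frac{\delta}{2-\delta},\qquad P(\text{some }j\ge1000\text{ is ever certified})\le0.112\,\delta^{1.49}. \tag{9}$$
For $\delta\le0.05$ we then have $\gamma\le1/39$, and Theorem 3.1 yields
$$\mathrm{err}\le\frac{1.83}{1.95}\,\delta+0.112\,\delta^{1.49}\le(0.939+0.026)\,\delta<0.97\,\delta .$$

*Step 1: the boundary.* Put
$$f(x)=\log\frac{2+2x}{2+x},\qquad L(c,g)=\sum_{r=0}^{g-1}f(r/c).$$
The function $f$ is increasing and concave, with $f(0)=0$ and $f(x)\le x/2$. From (1),
$$\frac{E(n+1,m)}{E(n,m)}=\frac{2(n+1)}{n+m+2},\qquad\frac{E(m+1,m+1)}{E(m,m)}=\frac{2m+2}{2m+3}\le\sqrt{\frac{m+1}{m+2}} .$$
Hence $E(m,m)\le(m+1)^{-1/2}$ and $E(m+G,m)=E(m,m)e^{L(m+1,G)}$. On $\{n\ge m\}$, the function $E$ is nondecreasing in $n$ and, by symmetry, nonincreasing in $m$. So (5) is the rule with the nondecreasing boundary $b(m)=\min\{n>m:E(n,m)\ge1/\delta\}$.

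With $c=m+1$ and $G=b(m)-m$, we get
$$L(c,G)\ge\log(\sqrt c/\delta)\ge\log20. \tag{10}$$
We also have $L(c,G)\le L(1,G)=\log(2^G/(G+1))$ and $L(c,G)\le G^2/(4c)$. It follows that
$$G\ge8,\qquad G\ge3.46\sqrt c. \tag{11}$$

*Step 2: the one-sided level.* Let $E^+$ and $E^-$ be the analogues of (1) with uniform priors on $[1/2,1]$ and $[0,1/2]$. For a fair coin, $E^+$ is a nonnegative martingale starting at 1. If $n\ge b(m)$, then $E^-\le1$, so $E^+=2E-E^-\ge2/\delta-1$. Ville's inequality gives the first part of (9).

Next, $E$ is the likelihood ratio of the uniform mixture $Q$ of coins against the fair coin. Under $Q$ it reaches $1/\delta$ at an almost surely finite first time $\tau$. One step at most doubles $E$, so for the fair coin
$$P(\tau<\infty)=\mathbf E_Q[1/E_\tau]\ge\delta/2 .$$
By symmetry, $\gamma\ge\delta/4$.

*Step 3: one look, all low-ranked categories.* Assume that at least 1000 categories have positive probability, since otherwise the second part of (9) is trivial. In the Poisson embedding, let $T_i(c)$ be the time of the $c$-th arrival of category $i$. For integers $c,g\ge1$, define
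$$\pi(c,g)=P\big(\exists j\ge1000:\ T_j(c+g)<T_i(c)\text{ for all }i\ne j\big).$$
We bound this by a likelihood ratio argument of the kind used in fixed-sample rank verification.

The density of $T_j(c+g)$ at $t$ equals that of $T_j(c)$ multiplied by $(p_jt)^g/\prod_{r=0}^{g-1}(c+r)$. Therefore
$$\pi(c,g)\prod_{r=0}^{g-1}(c+r)\le\sum_{j\ge1000}\mathbf E\big[(p_jT_j(c))^g\,\mathbf 1\{T_j(c)<T_i(c)\ \forall i\ne j\}\big]\le\mathbf E[M^g],$$
where $M=\min_{i\le1000}p_iT_i(c)$. The last inequality holds because the events are disjoint and $p_jT_j(c)\le M$ on the $j$-th of them.

The variable $M$ is the minimum of 1000 independent Gamma$(c,1)$ variables. Put $x=ce^{-2/\sqrt c}$. Since $e^{-a}-1+a\le a^2/2$ for $a\ge0$, F3 shows that each of these variables is at most $x$ with probability at least $\Phi(-2)>0.022$.

On $\{M>x\}$, bound $M$ by the mean of the first 500 variables, and note that the other 500 all exceed $x$. By independence,
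$$\mathbf E[M^g]\le x^g+0.978^{500}\prod_{r=0}^{g-1}\Big(c+\frac r{500}\Big)\le\big(e^{-2g/\sqrt c}+e^{-11}\big)\prod_{r=0}^{g-1}\Big(c+\frac r{500}\Big).$$
With $y=r/(c+r)$, Bernoulli's inequality gives
$$\frac{c+r/500}{c+r}=1-0.998y\le(1-y/2)^{1.996}=e^{-1.996f(r/c)} .$$
We conclude that
$$\pi(c,g)\le\big(e^{-2g/\sqrt c}+e^{-11}\big)e^{-1.996L(c,g)}. \tag{12}$$

*Step 4: summing over looks.* Partition the nonnegative integers into consecutive blocks. The block starting at $m$ has length $\Delta=\max\{1,\lfloor\sqrt c/4\rfloor\}$, where $c=m+1$. For this block, put
$$G=b(m)-m,\qquad c'=m+\Delta,\qquad g=G-\Delta .$$
Suppose that some $j\ge1000$ is certified while the runner-up count lies in this block. Then $j$ has reached $b(m)=c'+g$ before any other category has reached $c'$. This has probability at most $\pi(c',g)$.

By concavity, $f(r/c')\ge(c/c')f(r/c)$, and $f(r/c)/r$ is nonincreasing in $r$. Hence
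$$L(c',g)\ge\frac c{c'}\,\frac{g(g-1)}{G(G-1)}\,L(c,G)\ge\frac34L(c,G).$$
We check the last inequality with (11). If $\Delta=1$, the factor is $(G-2)/G\ge3/4$. If $\Delta\ge2$, then $c\ge64$, $c/c'\ge32/33$ and $\Delta/(G-1)\le1/12$, so the factor is at least $(32/33)(11/12)^2>3/4$.

Together with (10), this gives $g^2/(4c')\ge L(c',g)\ge\frac34\log20$, so that $g/\sqrt{c'}>2.99$. Now (12) yields
$$\pi(c',g)\le0.0026\,(\delta/\sqrt c)^{1.49}.$$
Each block has $\Delta\ge\sqrt c/8$, and every integer $k\in[c,c+\Delta-1]$ satisfies $k\le33c/32$. Consequently
$$\sum_{\text{blocks}}c^{-0.745}\le8\,(33/32)^{1.245}\sum_{k\ge1}k^{-1.245}<43 .$$
Since $0.0026\cdot43<0.112$, this completes the proof of (9).

Finally, (4), Lemma 2.1(c) and (9) give $\mathrm{err}\le\gamma+O(\delta^{4/3})$, uniformly over all distributions. As $\gamma\ge\delta/4$, this is $\gamma(1+O(\delta^{1/3}))$. Two categories whose probabilities tend to $1/2$ give the matching lower bound $\gamma$. ∎
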